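\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the characterisation of local existence for semilinear heat equations in Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laister, Robinson, Sier\.z\k{e}ga and Vidal-L\'opez determined the continuous non-decreasing functions $f$ for which $u_t-\Delta u=f(u)$ has a local solution bounded in $L^q$ for every non-negative initial condition in $L^q$, $1\le q<\infty$. We give a short, self-contained proof of their theorem, on bounded domains and on $\R^d$. Solvability for all data forces a uniform bound on the first Picard iterate. Testing this bound on the heat kernel gives a single inequality for $f$, and the three necessary conditions in the theorem are three limits of that inequality. Sufficiency follows from one supersolution, of a known type, which serves for every $q$.
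\end{abstract}

\section{Introduction}

Let $f\colon[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, and consider
\begin{equation}\label{eq}
u_t-\Delta u=f(u),\qquad u(0)=u_0\ge0,
\end{equation}
either on a smooth bounded domain $\Omega\subset\R^d$ with Dirichlet boundary conditions or on $\Omega=\R^d$. We choose coordinates so that $0\in\Omega$. For which $f$ does every non-negative $u_0\in L^q(\Omega)$ produce a local solution that is bounded in $L^q(\Omega)$?

For $f(u)=u^p$ the answer is classical. By work of Weissler \cite{W80} and Brezis \& Cazenave \cite{BC} the dividing exponent is $p=1+2q/d$. This exponent is admissible when $q>1$, but Celik \& Zhou \cite{CZ} showed that it is not when $q=1$. The general question was settled by Laister, Robinson, Sier\.z\k{e}ga \& Vidal-L\'opez (\cite{LRSV}, Theorem 3.4, Corollary 4.5 and Theorem 5.1). On a bounded domain their necessary and sufficient condition is
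\begin{equation}\label{Cq}
\limsup_{s\to\infty}s^{-(1+2q/d)}f(s)<\infty
\end{equation}
when $1<q<\infty$, and
\begin{equation}\label{C1}
\int_1^\infty s^{-(1+2/d)}F(s)\dd s<\infty,\qquad F(s)=\sup_{1\le t\le s}\frac{f(t)}{t},
\end{equation}
when $q=1$. On $\R^d$ one must add the condition
\begin{equation}\label{C0}
\limsup_{s\to0}f(s)/s<\infty.
\end{equation}

Most of the work in \cite{LRSV} goes into necessity. A separate counterexample is built for each of the three conditions, using estimates for the heat flow of characteristic functions of balls. For $q=1$ the construction involves a double sum over scales. It leads to a lacunary series condition, which a further argument converts into \eqref{C1}. Later papers streamlined the existence proof (Laister \& Sier\.z\k{e}ga \cite{LS}) and extended the theorem to uniformly local spaces (Miyamoto \& Suzuki \cite{MS}), but we know of none that replaces these constructions for general monotone $f$.

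Here we avoid them. We first observe that if all data give solutions, then the first Picard iterate is bounded \emph{uniformly} over small non-negative data. We may then test this bound on whatever data are convenient, and we choose the heat kernel, whose evolution is just a shift in time. With $\alpha=\frac d2(1-\frac1q)$ the outcome is
$$
\int_\tau^{\tau+t}s^{d/2}f(b\tau^\alpha s^{-d/2})\dd s\le C(\tau+t)^\alpha.
$$
Letting $t=\tau\to0$ gives \eqref{Cq}, and letting $\tau\to\infty$ gives \eqref{C0}. When $q=1$, letting $\tau\to0$ with $t$ fixed gives
\begin{equation}\label{C1b}
\int_1^\infty s^{-(2+2/d)}f(s)\dd s<\infty,
\end{equation}
and \eqref{C1} follows by exchanging two integrals.

Several ingredients are borrowed. Bounding a solution below by its first iterate, and superposing small data, are the starting points of \cite{LRSV}. Our limit $\tau\to0$ is a rigorous version of the calculation with a Dirac mass that motivates Theorem 4.1 there. The uniform bound is proved by the argument that shows that positive operators on Banach lattices are bounded \cite{AB}, and pairing with a heat kernel goes back to Fujita \cite{Fuj}. Condition \eqref{C1b} is noted in \cite{LRSV} for non-decreasing $f(s)/s$, and in general its equivalence with \eqref{C1} can be extracted from Lemma 4.2 there. For its connection with Dirac data when $f$ is convex see Fujishima et al.\ (\cite{FHIL}, Corollary 4.4).

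We claim no new idea for sufficiency. We use monotone iteration as in Weissler \cite{W81} and Robinson \& Sier\.z\k{e}ga \cite{RS}, with a supersolution of the type found in \cite{RS,HI,MS}; for $q=1$ the computation is that of \cite{LRSV,LS}. We give the argument in full, so that no result about nonlinear equations is quoted anywhere in the proof.

Section \ref{sec:lin} collects the linear estimates. In Section \ref{sec:q} we prove the inequality above and treat $q>1$. Section \ref{sec:1} deals with $q=1$, and Section \ref{sec:Rd} with the whole space and the Neumann problem.

\section{Bounds on solutions of the linear heat equation}\label{sec:lin}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\omega_d$ for the volume of the unit ball. Let $K(x,y;t)$ be the Dirichlet heat kernel of $\Omega$, and set
$$
[S(t)\phi](x)=\int_\Omega K(x,y;t)\phi(y)\dd y,\qquad k_t(x)=K(x,0;t).
$$
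We use the following textbook facts \cite{Dav,Fri}. The kernel is continuous, positive and symmetric for $x,y\in\Omega$ and $t>0$. It has the semigroup property, so that $S(s)k_t=k_{s+t}$. It satisfies
$$
K(x,y;t)\le G(x-y,t),\qquad G(x,t)=(4\pi t)^{-d/2}{\rm e}^{-|x|^2/4t},
$$
with equality when $\Omega=\R^d$. In particular $K\le t^{-d/2}$ and $S(t)1\le1$, and so H\"older's inequality gives
\begin{equation}\label{holder}
S(t)(\phi^\theta)\le(S(t)\phi)^\theta\qquad\text{for }\phi\ge0,\ 0<\theta\le1.
\end{equation}

The first lemma will be used for necessity and the second for sufficiency. Both are standard.

\begin{lemma}\label{kernel}
We have $\|k_t\|_r\le t^{-\frac d2(1-\frac1r)}$ for $1\le r\le\infty$. Moreover there exist $c,t_0>0$, with $t_0=\infty$ if $\Omega=\R^d$, such that
\begin{equation}\label{lower}
k_t(x)\ge ct^{-d/2}\qquad\text{whenever }|x|^2\le t\le t_0.
\end{equation}
\end{lemma}

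\begin{proof}
The first claim follows from $\|k_t\|_1\le1$ and $\|k_t\|_\infty\le t^{-d/2}$. If $2c=(4\pi)^{-d/2}{\rm e}^{-1/4}$ then $G(x,t)\ge2ct^{-d/2}$ for $|x|^2\le t$, which proves \eqref{lower} on $\R^d$. On a bounded domain, $G(x,t)-k_t(x)$ solves the heat equation with zero initial data and boundary values $G$. These boundary values are bounded by some $M$, since $0\notin\partial\Omega$, so $k_t\ge G(\cdot,t)-M$ by the maximum principle. Now take $t_0<{\rm dist}(0,\partial\Omega)^2$ with $ct_0^{-d/2}\ge M$.
\end{proof}

Given a non-negative $u_0\in L^q(\Omega)$, $1\le q<\infty$, define
\begin{equation}\label{v}
v(t)=2\bigl(S(t)(u_0^q)+a\bigr)^{1/q},\qquad
a=\begin{cases}1&\text{if $\Omega$ is bounded},\\0&\text{if }\Omega=\R^d.\end{cases}
\end{equation}
This function is bounded in $L^q(\Omega)$, since $\|v(t)\|_q^q\le2^q\int_\Omega(u_0^q+a)\dd x$.

\begin{lemma}\label{vlem}
The function $v$ has the following properties:
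\begin{itemize}
\item[(i)] $S(t)u_0\le v(t)/2$;
\item[(ii)] $S(t-s)(v(s)^r)\le v(t)^r$ for $0<s<t$ and $1\le r\le q$;
\item[(iii)] for each $\eta>0$, $\|v(t)\|_\infty\le\eta t^{-d/2q}$ for all sufficiently small $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is \eqref{holder} with $\phi=u_0^q$ and $\theta=1/q$. Part (ii) holds for $r=q$ because $S(t-s)a\le a$, and then for $r<q$ by \eqref{holder} with $\theta=r/q$. For (iii), note that for every $L>0$
$$
t^{d/2}\bigl(S(t)(u_0^q)+a\bigr)\le\|(u_0^q-L)_+\|_1+(L+a)t^{d/2},
$$
and take first $L$ large and then $t$ small.
\end{proof}

\section{Initial data in $L^q(\Omega)$}\label{sec:q}

We use the same notion of solution as \cite{LRSV}.

\begin{definition}
A \emph{local integral solution} of \eqref{eq} is a measurable, almost everywhere finite function $u\colon\Omega\times[0,T)\to[0,\infty]$, for some $T>0$, such that
\begin{equation}\label{voc}
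u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\dd s
\end{equation}
almost everywhere. It is a \emph{local $L^q$ solution} if also $u\in L^\infty((0,T);L^q(\Omega))$. The equation has the \emph{local existence property in $L^q(\Omega)$} if there is such a solution for each non-negative $u_0\in L^q(\Omega)$.
\end{definition}

From now on $p=1+2q/d$. In the next two subsections $q\in[1,\infty)$ is arbitrary, and $\Omega$ may be bounded or equal to $\R^d$.

\subsection{A necessary condition for local existence}

For $\phi\ge0$ put
$$
D\phi(t)=\int_0^tS(t-s)f(S(s)\phi)\dd s.
$$
Any solution of \eqref{voc} satisfies $u(t)\ge S(t)u_0$. Substituting this back into \eqref{voc}, and using the monotonicity of $f$, we obtain
\begin{equation}\label{first}
u\ge D\phi\quad\text{almost everywhere, whenever }0\le\phi\le u_0.
\end{equation}

\begin{lemma}\label{uniform}
If \eqref{eq} has the local existence property in $L^q(\Omega)$, then there is an $\eps>0$ such that every $\phi\ge0$ with $\|\phi\|_q\le\eps$ satisfies
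$$
\|D\phi(t)\|_q\le1/\eps\qquad\text{for almost every }t\in(0,\eps).
$$
\end{lemma}

\begin{proof}
Otherwise, for each $n\ge1$ there is a $\phi_n\ge0$ with $\|\phi_n\|_q\le2^{-n}$ such that $\|D\phi_n(t)\|_q>2^n$ on a subset of $(0,2^{-n})$ of positive measure. Then $u_0=\sum_n\phi_n$ belongs to $L^q(\Omega)$, and by \eqref{first} no solution starting from $u_0$ lies in $L^\infty((0,T);L^q(\Omega))$ for any $T>0$.
\end{proof}

We now take $\phi$ to be a multiple of the heat kernel.

\begin{proposition}\label{keyprop}
Suppose that \eqref{eq} has the local existence property in $L^q(\Omega)$, and let $\alpha=\frac d2(1-\frac1q)$. Then there exist $b,C,\eps>0$ such that
\begin{equation}\label{key}
\int_\tau^{\tau+t}s^{d/2}f(b\tau^\alpha s^{-d/2})\dd s\le C(\tau+t)^\alpha
\end{equation}
for all $t,\tau\in(0,\eps]$. If $\Omega=\R^d$ then this holds for all $t\in(0,\eps]$ and all $\tau>0$.
\end{proposition}

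\begin{proof}
Take $\eps$ from Lemma \ref{uniform}; decreasing it, we may assume that $3\eps\le t_0$. Fix $\tau$ and let $\phi=\eps\tau^\alpha k_\tau$. If $q'$ is the exponent conjugate to $q$, Lemma \ref{kernel} gives $\|\phi\|_q\le\eps$ and $\|k_{\tau+t}\|_{q'}\le(\tau+t)^{\alpha-d/2}$. By H\"older's inequality, the symmetry of $K$ and the semigroup property, for almost every $t\in(0,\eps)$ we have
$$
\eps^{-1}(\tau+t)^{\alpha-d/2}\ge\int_\Omega k_{\tau+t}\,D\phi(t)\dd x
=\int_0^t\!\!\int_\Omega k_{\tau+2t-s}\,f(\eps\tau^\alpha k_{\tau+s})\dd x\dd s.
$$
Keep only the ball $|x|^2\le\tau+s$ in the inner integral. There \eqref{lower} applies to both kernels, because $\tau+s\le\tau+2t-s\le t_0$. Since also $\tau+2t-s\le2(\tau+t)$, the right-hand side is at least
$$
c\,[2(\tau+t)]^{-d/2}\int_0^t\omega_d(\tau+s)^{d/2}f\bigl(c\eps\tau^\alpha(\tau+s)^{-d/2}\bigr)\dd s.
$$
This gives \eqref{key} for almost every $t$, with $b=c\eps$ and $C=2^{d/2}/(b\omega_d)$. Both sides of \eqref{key} are continuous in $t$, so it holds for every $t\in(0,\eps]$.
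\end{proof}

When $t\le\tau$ we have $\tau\le s\le2\tau$ in \eqref{key}, and therefore
$$
t\,\tau^{d/2}f\bigl(b\tau^\alpha(2\tau)^{-d/2}\bigr)\le C(2\tau)^\alpha.
$$
In other words, for some constant $C'$,
\begin{equation}\label{point}
\frac{f(\sigma)}{\sigma}\le\frac{C'}{t},\qquad\text{where }\sigma=2^{-d/2}b\,\tau^{-d/2q}\text{ and }t\le\tau.
\end{equation}

\subsection{A sufficient condition for local existence}

The next lemma is the usual monotone iteration \cite{W81,RS}, applied to the function $v$ in \eqref{v}. It is the only place where the continuity of $f$ is used.

\begin{lemma}\label{iterate}
If for some $T>0$
\begin{equation}\label{half}
\int_0^tS(t-s)f(v(s))\dd s\le\tfrac12v(t),\qquad0<t\le T,
\end{equation}
then \eqref{eq} has a local $L^q$ solution $u$ with $u\le v$.
\end{lemma}

\begin{proof}
Let $w_0=0$ and $w_{n+1}(t)=S(t)u_0+\int_0^tS(t-s)f(w_n(s))\dd s$. By induction, using Lemma \ref{vlem}(i) and \eqref{half}, we have $w_n\le w_{n+1}\le v$ for $0<t\le T$. The limit $u\le v$ satisfies \eqref{voc}, by monotone convergence and the continuity of $f$. It is bounded in $L^q(\Omega)$ because $v$ is.
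\end{proof}

\subsection{The characterisation for $q\in(1,\infty)$}

\begin{theorem}\label{thmq}
Let $\Omega$ be bounded, $f$ continuous and non-decreasing, and $1<q<\infty$. Then \eqref{eq} has the local existence property in $L^q(\Omega)$ if and only if \eqref{Cq} holds.
\end{theorem}

\begin{proof}
For necessity take $t=\tau$ in \eqref{point}. Then $1/t$ is a constant multiple of $\sigma^{2q/d}$, and $\sigma$ takes all large values as $\tau\to0$. This gives \eqref{Cq}.

Conversely, \eqref{Cq} provides a constant $A$ such that
\begin{equation}\label{growth}
f(\sigma)\le A(\sigma+\sigma^p)
\end{equation}
for $\sigma\ge1$, and hence on the range of $v$. Let $r=\min(p,q)>1$ and $m(t)=\eta t^{-1/(p-1)}$. By Lemma \ref{vlem}(iii) we have $v\le m$ for small times, and so $f(v)\le Av+Am^{p-r}v^r$. Using Lemma \ref{vlem}(ii), and then $v(t)^r\le m(t)^{r-1}v(t)$, we find that
\begin{align*}
\int_0^tS(t-s)f(v(s))\dd s&\le At\,v(t)+Av(t)^r\int_0^tm(s)^{p-r}\dd s\\
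&\le A\Bigl(t+\frac{p-1}{r-1}\,\eta^{p-1}\Bigr)v(t).
\end{align*}
Taking first $\eta$ and then $T$ small gives \eqref{half}.
\end{proof}

\section{Initial data in $L^1(\Omega)$}\label{sec:1}

\subsection{Equivalent integral conditions for local existence}

Now $q=1$, so that $\alpha=0$ and $p=1+2/d$. For $b,\delta>0$ the substitution $\sigma=bs^{-d/2}$ gives
\begin{equation}\label{subst}
\int_0^\delta s^{d/2}f(bs^{-d/2})\dd s=\frac{2b^p}{d}\int_{b\delta^{-d/2}}^\infty\sigma^{-p-1}f(\sigma)\dd\sigma.
\end{equation}

\begin{theorem}\label{thm1}
Let $\Omega$ be bounded and $f$ continuous and non-decreasing. Then the local existence property in $L^1(\Omega)$ is equivalent to each of \eqref{C1} and \eqref{C1b}.
\end{theorem}

\begin{proof}
Assume the local existence property. Letting $\tau\to0$ in \eqref{key} with $t=\eps$ shows that \eqref{subst} is finite for $\delta=\eps$. So \eqref{C1b} holds.

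Next assume \eqref{C1b}. For $1\le t\le s$ the monotonicity of $f$ gives
$$
\frac{f(t)}t=2\int_t^{2t}\frac{f(t)}{\sigma^2}\dd\sigma\le2\int_1^{2s}\frac{f(\sigma)}{\sigma^2}\dd\sigma.
$$
The right-hand side therefore bounds $F(s)$, and \eqref{C1} follows from
$$
\int_1^\infty s^{-p}F(s)\dd s\le2\int_1^\infty\frac{f(\sigma)}{\sigma^2}\int_{\sigma/2}^\infty s^{-p}\dd s\dd\sigma
=\frac{2^p}{p-1}\int_1^\infty\sigma^{-p-1}f(\sigma)\dd\sigma.
$$

Finally assume \eqref{C1}. By Lemma \ref{vlem}(iii) we have $1\le v(s)\le s^{-d/2}$ for small $s$, so
\begin{equation}\label{Fv}
f(v(s))\le F(s^{-d/2})\,v(s).
\end{equation}
Lemma \ref{vlem}(ii) now yields
$$
\int_0^tS(t-s)f(v(s))\dd s\le v(t)\int_0^tF(s^{-d/2})\dd s=\frac2d\,v(t)\int_{t^{-d/2}}^\infty\sigma^{-p}F(\sigma)\dd\sigma,
$$
and \eqref{half} holds for small $T$.
\end{proof}

\subsection{Regularity and non-existence of integral solutions}

Theorems 4.1 and 4.4 of \cite{LRSV} give some extra information on each side of this dichotomy. It is not needed for the characterisation, but it is easily recovered.

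When \eqref{C1} holds, our solution satisfies $u(t)\le t^{-d/2}$, so it belongs to $L^\infty_{\rm loc}((0,T);L^\infty(\Omega))$. By \eqref{Fv} we also have $f(u)\in L^1((0,T);L^1(\Omega))$. Hence $u\in C([0,T];L^1(\Omega))$, by \eqref{voc} and the strong continuity of $S(t)$ on $L^1(\Omega)$. In the opposite case we have the following.

\begin{proposition}\label{none}
If $f$ is non-decreasing and \eqref{C1b} fails, then for some non-negative $u_0\in L^1(\Omega)$ there is no local integral solution of \eqref{eq}.
\end{proposition}

\begin{proof}
Let $\delta_n=\min(t_0,1/n)$. By \eqref{subst} there are $\tau_n\in(0,\delta_n)$ with
$$
\int_{\tau_n}^{\delta_n}s^{d/2}f(c2^{-n}s^{-d/2})\dd s\ge n.
$$
Put $u_0=\sum_n2^{-n}k_{\tau_n}$, so that $S(s)u_0\ge2^{-n}k_{\tau_n+s}$. By \eqref{lower}, the integral of $f(S(s)u_0)$ over $Q_n=\{(y,s):|y|^2<\delta_n,\ 0<s<\delta_n\}$ is at least $n\omega_d$. Fix $x\in\Omega$ and $t>0$. For large $n$ we have $K(x,y;t-s)\ge k_t(x)/2>0$ on $Q_n$, by continuity. Hence $Du_0$ is infinite at every $(x,t)$, and \eqref{first} rules out a solution.
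\end{proof}

The hypothesis in Theorem 4.1 of \cite{LRSV} is that $\sum_js_j^{-p}f(s_j)=\infty$ for a sequence with $s_{j+1}\ge\theta s_j$, $\theta>1$. This makes \eqref{C1b} fail, because the intervals $(s_j,\theta s_j)$ are disjoint and the integral of $s^{-p-1}f(s)$ over the $j$th is at least $p^{-1}(1-\theta^{-p})s_j^{-p}f(s_j)$. So Proposition \ref{none} contains that theorem.

\section{The whole space and Neumann boundary conditions}\label{sec:Rd}

On $\R^d$ the parameter $\tau$ in \eqref{key} may be large, and this accounts for the additional condition at zero.

\begin{theorem}\label{thmRd}
Let $\Omega=\R^d$ and let $f$ be continuous and non-decreasing. Then \eqref{eq} has the local existence property
\begin{itemize}
\item[(i)] in $L^q(\R^d)$, $1<q<\infty$, if and only if \eqref{Cq} and \eqref{C0} hold;
\item[(ii)] in $L^1(\R^d)$ if and only if \eqref{C1} and \eqref{C0} hold.
\end{itemize}
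\end{theorem}

\begin{proof}
The necessity of \eqref{Cq} and of \eqref{C1} was deduced above from \eqref{key} alone. For \eqref{C0}, take $t=\eps$ in \eqref{point} and let $\tau\to\infty$, so that $\sigma$ takes all small positive values.

Conversely, \eqref{C0} and monotonicity give $f(\sigma)\le A_0\sigma$ on $[0,1]$ for some $A_0$. In the two existence proofs the bound $v\ge1$ served only to justify \eqref{growth} and \eqref{Fv}. Now \eqref{growth} holds for all $\sigma\ge0$ if we take $A\ge A_0$, and \eqref{Fv} holds with $A_0+F$ in place of $F$. Since $A_0+F$ also satisfies the integral condition in \eqref{C1}, both proofs apply.
\end{proof}

In \cite{LRSV} part (ii) is stated with $\sup_{0<t\le s}f(t)/t$ in place of $F(s)$. Under \eqref{C0} this quantity lies between $F(s)$ and $A_0+F(s)$, so the two statements agree.

The Neumann heat kernel of a smooth bounded domain is also continuous, positive and symmetric, with the semigroup property and $S(t)1=1$. It dominates the Dirichlet kernel, so it satisfies \eqref{lower}, and it is bounded by a multiple of $t^{-d/2}$ for $t\le1$ (see \cite{Dav}). Nothing else was used. Thus, after a change of constants, Theorems \ref{thmq} and \ref{thm1} and Proposition \ref{none} hold for Neumann boundary conditions as well.

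\section{Concluding remarks}

Inequality \eqref{key} shows why $L^1$ is exceptional. The test datum $\eps\tau^\alpha k_\tau$ has mass of order $\tau^\alpha$. When $q>1$ this mass vanishes as the datum concentrates, and the single time scale $s\approx\tau$ already gives the sharp condition, which is pointwise. When $q=1$ the mass persists. All the scales between $\tau$ and $\eps$ then contribute to one bounded quantity, and the condition is an integral. The supremum in the definition of $F$ is convenient for the existence proof, but by Theorem \ref{thm1} it can be dropped from the criterion.

Like the original proof, ours depends on the monotonicity of $f$ and the sign of the data, through \eqref{first} and Lemma \ref{iterate}. It gives no information about uniqueness, for which see \cite{BC,LS}.

\end{document}
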